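\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{A note on isometric immersions of the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard inclusion of $Sp(n)$ in the space of quaternionic matrices is known to be an isometric embedding of least dimension, even locally. We settle the corresponding problem for the other classical groups of large rank: the least dimension of a local isometric immersion into Euclidean space is $n^2$ for $SO(n)$, $2n^2$ for $U(n)$ and $2n^2-1$ for $SU(n)$. We also determine it for $SU(n)/SO(n)$ and $SU(2n)/Sp(n)$, and we prove that $SO(n)\subset\R^{n^2}$ is locally rigid, again for large $n$.
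\end{abstract}

\section{Introduction}

Every Riemannian manifold lies isometrically in some Euclidean space, but the smallest dimension that will do is known for very few manifolds. Let $\mu(M)$ be the least $m$ such that some non-empty open subset of $M$ has a smooth isometric immersion into $\R^m$. Kobayashi in \cite{Kob} constructed isometric embeddings of the symmetric $R$-spaces, many of them in dimension about $2\dim M$. For $SO(n)$, $U(n)$ and $Sp(n)$ with their bi-invariant metrics, these are the inclusions in the spaces of $n\times n$ matrices. Agaoka and Kaneda asked whether these \emph{canonical embeddings} have the least possible dimension (see \cite[\S1]{AK03}), and studied the question in a series of papers surveyed in \cite{AK08}.

Their first lower bound for $\mu(M)$, in \cite{AK84}, is roughly $\frac32\dim M$. For a compact Lie group $G$ they improved it in \cite{AK94} to $\mu(G)\geq 2\dim G-p_G$. Here $p_G$ is a curvature invariant which is at least the rank of $G$ and is of order $n$ for the classical groups. This bound is sharp for $Sp(n)$, whose canonical embedding was later shown to be locally rigid in \cite{AK07}. The same approach settles $Sp(n)/U(n)$ and the quaternionic and Cayley projective planes (see \cite{AK08}). It works by studying the kernel of $h(X,\cdot)$, where $h$ is the second fundamental form and $X$ is a generic tangent vector. Such a kernel is forced only when the codimension is smaller than the dimension. The canonical codimension, however, is $\dim SO(n)+n$ for $SO(n)$ and $\dim U(n)$ for $U(n)$, and in both cases the bound of \cite{AK94} misses it by an amount linear in $n$. As far as we know, $\mu(SO(n))$ has been determined only for $n\leq5$ (see \cite{Aga}). We close this gap for all large $n$, by an argument which applies to five families of $R$-spaces at once.

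\begin{theoA}\label{th:A}
There is an absolute constant $n_0$ such that for all $n\geq n_0$ the canonical embeddings of the following spaces have least dimension, even locally:
\begin{gather*}
\mu(SO(n))=n^2,\qquad \mu(U(n))=2n^2,\qquad \mu(Sp(n))=4n^2,\\
\mu(U(n)/O(n))=n(n+1),\qquad \mu(U(2n)/Sp(n))=2n(2n-1).
\end{gather*}
Moreover, $\mu(SU(n))=2n^2-1$, and
\[
\mu(SU(n)/SO(n))=n(n+1)-1,\qquad \mu(SU(2n)/Sp(n))=2n(2n-1)-1.
\]
\end{theoA}

The value for $Sp(n)$ is that of Agaoka and Kaneda, who proved it for every $n$. For the rotation group our method also gives uniqueness.

\begin{theoA}\label{th:B}
For $n\geq n_0$, every smooth isometric immersion of a connected open subset of $SO(n)$ into $\R^{n^2}$ is the inclusion followed by a Euclidean motion.
\end{theoA}

Some restriction on $n$ is necessary, since $\mu(SO(n))=4,8,16$ for $n=3,4,5$ by \cite{Aga}. We have not computed $n_0$, and our results say nothing about smaller $n$.

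\subsection*{Strategy of the proof}
The lower bounds come from the Gauss equation at a single point. We pair a solution $h$ with the canonical one $h_0$ to form a flat bilinear form $\beta=(h,h_0)$, following Moore \cite{Moo}. The aim is to show that the span of $\beta$ is totally isotropic.

Instead of generic tangent vectors, we use matrices $X$ of bounded rank. Such a matrix commutes with almost the whole tangent space. From this we deduce that $h(X,\cdot)$ has a kernel of dimension at least $\delta n^2$, provided that $X$ lies in a suitable hyperplane (Proposition~\ref{prop:ell}). The deduction uses an approximate version of the description of commuting linear maps on matrices, whose exact version is surveyed in \cite{Bre}. Varying $X$ then produces null vectors of $\beta$, as in \cite{Moo}, and we show that most of them are orthogonal to the whole span of $\beta$. A dimension count leaves only boundedly many normal directions unaccounted for (Proposition~\ref{prop:j}). These are removed by an argument in the spirit of Allendoerfer's rigidity theorem \cite{All}. The passage from the Gauss equation to Theorem~\ref{th:B} follows the scheme of \cite{KT} and \cite{AK07}.

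\section{Preliminaries and Background}

\noindent Let $\K$ be $\R$, $\mathbb{C}$ or $\mathbb{H}$, and put $e=\dim_\R\K$. Let $F=\K^n$ be the space of columns, with scalars on the right and inner product $(x,y)=\operatorname{Re}x^*y$. Matrices carry the inner product $\langle A,B\rangle=\operatorname{Re}\tr A^*B$. Subspaces, linear maps, their ranks and dimensions are real unless $\K$ is mentioned; the rank of an $n\times n$ matrix is taken over $\K$. All constants implied by $O(\cdot)$ are absolute.

\subsection*{Matrix spaces}
Fix a sign $\eps$ and set
\[
V=\{X\in M_n(\K)\mid X^*=\eps X\},\qquad H=\{A\in M_n(\K)\mid A^*=A\}.
\]
For a $\K$-subspace $D\subseteq F$, let $V(D)$ and $H(D)$ consist of the matrices in $V$ and $H$ with image in $D$, or equivalently, vanishing on $D^\perp$. If $\dim_\K D=k$, then
\begin{equation}\label{eq:dim}
|\dim V(D)-ek^2/2|\leq k,\qquad |\dim H(D)-ek^2/2|\leq k.
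\end{equation}
For $x,y\in F$ put $x\wedge y=xy^*+\eps yx^*\in V$ and $x\odot y=xy^*+yx^*\in H$. For $\lambda\in\K$, $Y\in V$ and $A\in H$ we have
\begin{equation}\label{eq:wedge}
\begin{gathered}
y\wedge x=\eps\,x\wedge y,\qquad x\lambda\wedge y=x\wedge y\bar\lambda,\\
\langle Y,x\wedge y\rangle=2(x,Yy),\qquad \langle A,x\odot y\rangle=2(x,Ay).
\end{gathered}
\end{equation}
In particular, the $x\wedge y$ with $x,y\in D$ span $V(D)$. Define $h_0\colon V\times V\to H$ by $h_0(X,Y)=\frac12(XY+YX)$. A direct computation gives
\begin{equation}\label{eq:h0}
h_0(u\wedge x,Y)=\tfrac{\eps}{2}\,u\odot Yx\qquad\text{whenever }Yu=0.
\end{equation}

\begin{lemma}\label{lem:rank}
For non-zero $A\in H$, the bilinear form $\langle A,h_0(Y,Z)\rangle=\frac\eps2\langle AY+YA,Z\rangle$ on $V$ has rank at least $(n-3)/2$.
\end{lemma}

\begin{proof}
Take an orthonormal eigenbasis $x_1,\dots,x_n$ of $A$ with real eigenvalues $\lambda_a$ and $\lambda_1\neq0$. For $a<b$, the matrix $x_a\wedge x_b$ is an eigenvector of $Y\mapsto AY+YA$ with eigenvalue $\lambda_a+\lambda_b$. If at least half of the indices $b>1$ satisfy $\lambda_b\neq-\lambda_1$, use the pairs $(1,b)$. Otherwise use the pairs of indices with $\lambda_a=\lambda_b=-\lambda_1$.
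\end{proof}

We shall repeatedly use the following standard fact about maps of maximal rank (compare \cite{Fla} and \cite{Moo}).

\begin{lemma}\label{lem:reg}
Let $T_0,T_1$ be linear maps between the same finite-dimensional spaces. If $\rk(T_0+tT_1)\leq\rk T_0$ for all $t\in\R$, then $T_1(\ker T_0)\subseteq\im T_0$.
\end{lemma}

\begin{proof}
Suppose that $T_0y=0$ and $T_1y\notin\im T_0$. Let $T_0y_1,\dots,T_0y_r$ be a basis of $\im T_0$. For small $t\neq0$, the $r+1$ vectors $(T_0+tT_1)y_i$ and $T_1y$ are independent, and they lie in the image of $T_0+tT_1$. This contradicts the hypothesis.
\end{proof}

\subsection*{Canonical embeddings}
From now on, $(\K,\eps)$ is one of the following five pairs.
\[
\begin{array}{c|ccccc}
(\K,\eps)&(\R,-1)&(\mathbb{H},-1)&(\R,1)&(\mathbb{C},1)&(\mathbb{H},1)\\ \hline
M&SO(n)&Sp(n)&U(n)/O(n)&U(n)&U(2n)/Sp(n)\\
\dim V+\dim H&n^2&4n^2&n(n+1)&2n^2&2n(2n-1)
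\end{array}
\]
For $\eps=-1$, the canonical embedding of $M$ is $\exp(V)\subset V\oplus H$. For $\eps=1$, it is $\exp(iV)\subset iV\oplus H$, where quaternionic matrices are regarded as complex matrices of size $2n$. In every case $M$ is an orbit of a group of linear isometries, and we give it the induced metric. At the identity matrix, the tangent space is identified with $V$, the normal space is $H$, and the second fundamental form is $\pm h_0$.

\subsection*{The Gauss equation}
By a \emph{solution} we mean a symmetric bilinear map $h\colon V\times V\to N$, where $N$ is a Euclidean space, such that for all $X,Y,Z,W\in V$
\begin{equation}\label{eq:gauss}
\langle h(X,Z),h(Y,W)\rangle-\langle h(X,W),h(Y,Z)\rangle=\tfrac14\langle[X,Y],[Z,W]\rangle .
\end{equation}
Cyclicity of the real trace shows that $h_0$ is a solution, so the right-hand side is the curvature tensor of $M$. Hence the second fundamental form, at any point, of any local isometric immersion of $M$ into a Euclidean space is a solution. We write $h_X=h(X,\cdot)\colon V\to N$.

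Given a solution $h$, put $\beta=(h,h_0)\colon V\times V\to N\oplus H$. Equip $N\oplus H$ with the indefinite form $\llangle(\xi,A),(\xi',A')\rrangle=\langle\xi,\xi'\rangle-\langle A,A'\rangle$. Subtracting the Gauss equations of $h$ and $h_0$ shows that $\beta$ is \emph{flat}:
\begin{equation}\label{eq:flat}
\llangle\beta(X,Y),\beta(Z,W)\rrangle\ \text{ is symmetric in }X,Y,Z,W.
\end{equation}
Since $N$ and $H$ are positive definite, a totally isotropic subspace of $N\oplus H$ projects injectively to each of them.

\section{Main results}

We begin by showing that a commuting map defined on most of $V$ is mostly a scalar.

\begin{lemma}\label{lem:comm}
There are absolute constants $\delta_0,C_0>0$ with the following property. Let $n\leq t\leq\delta_0n^2$, let $E\subseteq V$ be a subspace of codimension at most $t$, and let $\phi\colon E\to V$ be a linear map with
\begin{equation}\label{eq:comm}
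[\phi(Y),Y']=[Y,\phi(Y')]\qquad(Y,Y'\in E).
\end{equation}
Then for some $c\in\R$, the kernel of $\phi-c$ has codimension at most $C_0t$ in $V$.
\end{lemma}

\begin{proof}
Put $\tau=t/n$. We take $\delta_0$ so small that each quantity shown below to be $O(\tau)$ is less than $n/8$.

Choose $x\in F$ with $\dim Ex$ maximal. By Lemma~\ref{lem:reg}, every $Y\in E$ with $Yx=0$ has its image in $Ex$. Let $U\subseteq Ex$ be the $\K$-subspace spanned by these images. Then $V(U)$ has codimension at most $t+en$ in $V$, so $U$ has codimension $O(\tau)$ in $F$ by \eqref{eq:dim}. Choose a linear map $w\mapsto Y_w$ from $U$ to $E$ with $Y_wx=w$, and set $\Lambda w=\phi(Y_w)x$. Let
\[
E'=\{Y'\in E\mid Y'x=\phi(Y')x=0\},
\]
and let $G$ be the orthogonal complement of $E'$ in $V$, so that $\dim G=O(t)$. Applying \eqref{eq:comm} with $Y=Y_w$ to the vector $x$ gives
\begin{equation}\label{eq:Lambda}
\phi(Y')w=Y'\Lambda w\qquad(Y'\in E',\ w\in U).
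\end{equation}
Since $\phi(Y')$ and $Y'$ both lie in $V$, it follows that $(w',Y'\Lambda w)=(\Lambda w',Y'w)$. By \eqref{eq:wedge}, this says
\begin{equation}\label{eq:G}
w'\wedge\Lambda w-\Lambda w'\wedge w\in G\qquad(w,w'\in U).
\end{equation}

Suppose that $w_1,\dots,w_r\in U$, with $r\leq n/4$, are such that the $2r$ vectors $w_i,\Lambda w_i$ are independent over $\K$. Let $B$ be their $\K$-span. For $w_1',\dots,w_r'\in U\cap B^\perp$, the matrix $\sum_i(w_i'\wedge\Lambda w_i-\Lambda w_i'\wedge w_i)$ lies in $G$. It sends $b\in B$ to
\[
\sum_i\big(w_i'\,(\Lambda w_i)^*b-(\Lambda w_i')\,w_i^*b\big)\pmod B,
\]
so it determines all the $w_i'$. Therefore $\dim G\geq r(\dim_\K U-2r)\geq rn/4$, and $r=O(\tau)$.

We may thus take $r$ maximal. Then $\Lambda w\equiv w\,c(w)\pmod B$ for each non-zero $w\in U\cap B^\perp$, with $c(w)\in\K$. Comparing $w$, $w'$ and $w+w'$ for independent $w,w'$ shows that $c(w)$ is a constant $c$. So $\Lambda w=wc$ on a real subspace $U_1$ of codimension $O(\tau)$ in $F$. Intersecting the spaces $U_1\lambda$, for $\lambda$ in the standard basis of $\K$, gives a $\K$-subspace $U_2\subseteq U_1$ of codimension $O(\tau)$.

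For $w,w'\in U_2$, the matrix in \eqref{eq:G} equals $w'\wedge w(c-\bar c)$. If $c$ were not real, $G$ would contain $V(U_2)$, which is too large when $\delta_0$ is small. Hence $c\in\R$. Now \eqref{eq:Lambda} shows that $\phi-c$ maps $E'$ into $V(U_2^\perp)$, a space of dimension $O(\tau^2)=O(t)$. The lemma follows.
\end{proof}

Until the end of the proof of Theorem~\ref{th:gauss}, $h$ is a solution with $\dim N\leq\dim H$, and $n$ exceeds a sufficiently large absolute constant.

\begin{prop}\label{prop:ell}
There is an absolute constant $\delta>0$ such that the following holds. There exist a linear form $\ell$ on $V$, possibly zero, and a matrix $X_0\in V$ of rank at most $2$, such that $p(X)=X-\ell(X)X_0$ is a projection onto $V_\ell=\ker\ell$ and
\[
\dim\ker h_{p(x\wedge y)}\geq\delta n^2\qquad\text{for all }x,y\in F.
\]
\end{prop}

\begin{proof}
Fix $\delta\leq1/10$ with $18\delta<\delta_0$ and $18C_0\delta<1/10$. If $\dim\ker h_{x\wedge y}\geq\delta n^2$ for all $x,y$, take $\ell=0$ and $X_0=0$. Otherwise choose $X_0=x_0\wedge y_0$ with $\dim\ker h_{X_0}<\delta n^2$. We claim that for every $X=x\wedge y$ there is a real number $c(X)$ with
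\begin{equation}\label{eq:claim}
\rk\big(h_X-c(X)h_{X_0}\big)\leq n^2/10.
\end{equation}

Let $F'$ be the orthogonal complement of the $\K$-span of $x,y,x_0,y_0$, and put $V'=V(F')$. Let $a$ and $b$ be the restrictions of $h_{X_0}$ and $h_X$ to $V'$. Both $\dim V$ and $\dim H$ are $\dim V'+O(n)$, so $aV'$ has codimension at most $s=2\delta n^2$ in $N$. The matrices $X_0$ and $X$ commute with $V'$, and $[X_0,X]$ is orthogonal to $[V',V']$. By \eqref{eq:gauss}, the expressions
\begin{equation}\label{eq:sym}
\langle aY,h(Y',Y'')\rangle,\qquad\langle bY,h(Y',Y'')\rangle,\qquad\langle aY,bY'\rangle
\end{equation}
are therefore symmetric in their arguments from $V'$.

The subspace $E_1=b^{-1}(aV')$ has codimension at most $s$ in $V'$. Choose a linear map $\phi\colon E_1\to V'$ with $a\phi=b$. Fix $Z,W\in V'$. The elements of $E_1$ which both $h_Z$ and $h_W$ send into $aV'$ form a subspace of codimension at most $2s$ in $E_1$. Take $Y,Y'$ in this subspace, and write $h(Z,Y)=aY_1$ and $h(W,Y')=aY_2$. The symmetry of \eqref{eq:sym} gives
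\begin{align*}
\langle h(Z,Y),h(W,\phi Y')\rangle&=\langle a\phi Y',h(W,Y_1)\rangle=\langle bY_1,h(W,Y')\rangle=\langle bY_1,aY_2\rangle,\\
\langle h(Z,\phi Y),h(W,Y')\rangle&=\langle a\phi Y,h(Z,Y_2)\rangle=\langle bY_2,h(Z,Y)\rangle=\langle bY_2,aY_1\rangle .
\end{align*}
So the two left-hand sides are equal, and the same holds with $Z$ and $W$ exchanged. For a matrix $P$, define a symmetric bilinear form on $E_1$ by
\[
\omega_P(Y,Y')=\langle P,[Y,\phi Y']-[\phi Y,Y']\rangle .
\]
Subtracting the two equalities and using \eqref{eq:gauss}, we find that $\omega_{[Z,W]}$ vanishes on a subspace of codimension at most $2s$. Hence its rank is at most $4s$.

Choose $Z_1,Z_2\in V'$ such that any matrix on $F'$ commuting with both commutes with all of $V'$. For $\eps=-1$, take two generators of the semisimple Lie algebra $V'$, which exist by \cite{Kur}. For $\eps=1$, take $Z_1$ diagonal with distinct entries, and $Z_2$ with first row $(1,\dots,1)$ and with entries generating $\K$. Put $\mathcal{P}=[Z_1,V']+[Z_2,V']$. A skew-Hermitian matrix on $F'$ orthogonal to $\mathcal{P}$ commutes with $Z_1$ and $Z_2$, hence with $V'$, and so is orthogonal to $[V',V']$. Thus $\mathcal{P}\supseteq[V',V']$.

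Every $\omega_P$ with $P\in\mathcal{P}$ has rank at most $8s$. Let $E\subseteq E_1$ be the kernel of one of maximal rank. By Lemma~\ref{lem:reg}, all these forms vanish on $E\times E$. As $[Y,\phi Y']-[\phi Y,Y']$ itself lies in $\mathcal{P}$, the identity \eqref{eq:comm} holds on $E$. The codimension of $E$ in $V'$ is at most $9s=18\delta n^2$. Lemma~\ref{lem:comm}, applied to $V'$, now gives $c\in\R$ such that $b=ca$ on a subspace of codimension at most $18C_0\delta n^2$ in $V'$. This proves \eqref{eq:claim}.

Since $\rk h_{X_0}>3n^2/10$, the number $c(X)$ in \eqref{eq:claim} is unique, and $c(x\wedge y)$ is bilinear in $x$ and $y$. Write $c(x\wedge y)=(x,Ty)$ with $T$ real-linear. The first two relations in \eqref{eq:wedge} show that $T$ is $\K$-linear and that $T\in V$. So $\ell=\frac12\langle T,\cdot\,\rangle$ satisfies $\ell(x\wedge y)=c(x\wedge y)$, and $\ell(X_0)=1$. The proposition now follows from \eqref{eq:claim}.
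\end{proof}

Fix $\ell$, $X_0$ and $p$ as in Proposition~\ref{prop:ell}. Let $\mathcal{S}\subseteq N\oplus H$ be the span of $\beta(V_\ell,V_\ell)$. Put $V_1=\{Y\in V_\ell\mid X_0Y=YX_0=0\}$, a subspace of codimension $O(n)$ in $V$. For $u,v\in F$ define
\[
E(u,v)=\{Y\in V_1\mid Yu=Yv=0,\ h(p(u\wedge v),Y)=0\}.
\]
By Proposition~\ref{prop:ell}, $\dim E(u,v)\geq\delta n^2/2$. We call $(u,v)$ \emph{regular} if this dimension is minimal. The regular pairs form a non-empty Zariski open subset of the real vector space $F\times F$, and $E(u,v)=E(v,u)$.

\begin{prop}\label{prop:null}
Let $(u,v)$ be regular and $E=E(u,v)$. Let $EF$ be the span of the images of the matrices in $E$.
\begin{enumerate}
\item There is a linear map $\nu\colon EF\to\mathcal{S}$ such that $\beta(p(u\wedge x),Y)=\nu(Yx)$ for all $x\in F$ and $Y\in E$. The $H$-component of $\nu(w)$ is $\frac\eps2\,u\odot w$.
\item If $(u,y)$ is also regular and $z\in F$, then $\beta(p(y\wedge z),Y)=0$ for every $Y\in E$ with $Yy=Yz=0$.
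\end{enumerate}
\end{prop}

\begin{proof}
Put $X=p(u\wedge v)$. By \eqref{eq:h0}, $E$ is the kernel of the map
\[
Y\mapsto(\beta(X,Y),\,Yu,\,Yv)\qquad(Y\in V_1).
\]
This map depends affinely on $v$, and it has maximal rank by regularity. Lemma~\ref{lem:reg} gives $\beta(p(u\wedge x),Y)\in\beta(X,V_1)$ for all $x\in F$ and $Y\in E$. On the other hand $\beta(X,E)=0$, so $\beta(V,E)$ is orthogonal to $\beta(X,V)$ by \eqref{eq:flat}. Hence the vectors $\beta(p(u\wedge x),Y)$ span a totally isotropic subspace, whose elements are determined by their $H$-components. By \eqref{eq:h0}, the $H$-component of $\beta(p(u\wedge x),Y)$ is $\frac\eps2\,u\odot Yx$. This proves (1).

For (2), part (1) gives $\beta(p(u\wedge y),Y)=\nu(0)=0$. Thus $Y\in E(u,y)=E(y,u)$. Applying (1) to the regular pair $(y,u)$ with $x=z$ gives the assertion.
\end{proof}

Let $\mathcal{R}=\mathcal{S}\cap\mathcal{S}^\perp$ be the radical of $\mathcal{S}$, and let $L\subseteq N$ and $L_0\subseteq H$ be its projections. Both have the same dimension as $\mathcal{R}$. Let $\mathcal{Q}$ be the orthogonal complement of $L_0$ in $H$, and put $j=\dim\mathcal{Q}$. Since $\dim N\leq\dim H$, the codimension of $L$ in $N$ is at most $j$.

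\begin{prop}\label{prop:j}
We have $j=O(1)$.
\end{prop}

\begin{proof}
Choose a regular pair $(u,v)$ for which $\dim\mathcal{Q}u$ is also maximal. This is possible because both conditions are non-empty and Zariski open. Let $E$ and $\nu$ be as in Proposition~\ref{prop:null}.

\emph{Step 1: a dense part of $E$.} Put $\theta=\delta n/4$. Choose a $\K$-subspace $D\subseteq F$ which maximizes $\dim(E\cap V(D))-\theta\dim_\K D$. Write $E^\circ=E\cap V(D)$ and $k=\dim_\K D$. Comparing $D$ with $F$ gives
\begin{equation}\label{eq:core}
\dim E^\circ-\theta k\geq\dim E-\theta n>0.
\end{equation}
In particular $\theta k<k(ek/2+1)$ by \eqref{eq:dim}, so
\begin{equation}\label{eq:k}
ek-\theta>\theta-2.
\end{equation}
Comparing $D$ with $D\cap B^\perp$, for a $\K$-subspace $B\subseteq D$, gives
\begin{equation}\label{eq:degree}
\dim E^\circ-\dim\{Y\in E^\circ\mid YB=0\}\geq\theta\dim_\K B.
\end{equation}
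Taking $B=D\cap(E^\circ F)^\perp$ shows that $D=E^\circ F$. Thus $\nu$ is defined on $D$.

\emph{Step 2: most of $\nu(D)$ lies in the radical.} Define a symmetric bilinear map $\sigma\colon V_\ell\times V_\ell\to D$ by
\[
(\sigma(Z,W),w)=\llangle\nu(w),\beta(Z,W)\rrangle\qquad(w\in D).
\]
Let $Z=p(y\wedge z)$ with $(u,y)$ regular, and let $E_Z=\{Y\in E^\circ\mid Yy=Yz=0\}$. For $Y\in E_Z$ and $x\in F$, Proposition~\ref{prop:null} and \eqref{eq:flat} give
\[
(\sigma(Z,W),Yx)=\llangle\beta(p(u\wedge x),W),\beta(Z,Y)\rrangle=0.
\]
So $\sigma(Z,V_\ell)$ lies in the $\K$-subspace $B=D\cap(E_ZF)^\perp$. Every element of $E_Z$ vanishes on $B$, and $E_Z$ has codimension at most $2en$ in $E^\circ$. By \eqref{eq:degree},
\[
\dim\sigma(Z,V_\ell)\leq 2e^2n/\theta=:\kappa=O(1).
\]
By semicontinuity of rank, this bound holds for $Z=p(y\wedge z)$ with arbitrary $y$ and $z$.

Let $r\leq\kappa$ be the largest value of $\dim\sigma(Z,V_\ell)$ among these $Z$. The matrices $p(y\wedge z)$ span $V_\ell$. We can therefore choose $W_1,\dots,W_r$ of this form such that $\sigma(Z,W_1),\dots,\sigma(Z,W_r)$ are independent for one $Z=p(y\wedge z)$, and hence for a dense set of pairs $(y,z)$. For these $Z$ they span $\sigma(Z,V_\ell)$. Consequently the whole image of $\sigma$ lies in $\sum_i\sigma(W_i,V_\ell)$, which has dimension at most $\kappa^2$.

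Let $D_1$ be the orthogonal complement in $D$ of the $\K$-span of this image. Then $\nu(D_1)\subseteq\mathcal{R}$, and so $u\odot D_1\subseteq L_0$.

\emph{Step 3: counting dimensions.} Let $C=D_1^\perp\subseteq F$ and $c=\dim_\K C$, so that $c\leq n-k+\kappa^2$. By Step 2 and \eqref{eq:wedge}, $\mathcal{Q}u\subseteq C$. Since $\dim\mathcal{Q}u$ is maximal, Lemma~\ref{lem:reg} shows that every $A\in\mathcal{Q}$ with $Au=0$ has its image in $C$. Hence
\begin{equation}\label{eq:j}
j\leq\dim C+\dim H(C)\leq ec^2/2+5c\leq e(n-k)^2/2+O(n).
\end{equation}

Put $X=p(u\wedge v)$. If $Y\in V_1$ and $Yu=Yv=0$, then $\beta(X,Y)=(h(X,Y),0)$. This vector is orthogonal to $\mathcal{R}$, so $h(X,Y)$ lies in $L^\perp\subseteq N$, which has dimension at most $j$. Therefore $\dim E\geq\dim V-j-O(n)$. Combining this with \eqref{eq:dim}, \eqref{eq:core} and \eqref{eq:j}, we obtain
\[
\frac{en^2}{2}-\frac{e(n-k)^2}{2}-O(n)\leq\dim E\leq\frac{ek^2}{2}+\theta(n-k)+O(n).
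\]
That is, $(ek-\theta)(n-k)\leq O(n)$. By \eqref{eq:k}, $n-k=O(1)$. So $c=O(1)$, and \eqref{eq:j} gives $j=O(1)$.
\end{proof}

\begin{theorem}\label{th:gauss}
There is an absolute constant $n_0$ such that the following holds for $n\geq n_0$. If $h\colon V\times V\to N$ is a solution with $\dim N\leq\dim H$, then $\dim N=\dim H$. Moreover, there are an isometry $\iota\colon H\to N$ and a subspace $V_\ell\subseteq V$ of codimension at most one such that $h=\iota\circ h_0$ on $V_\ell\times V_\ell$.
\end{theorem}

\begin{proof}
Since $\mathcal{S}\subseteq\mathcal{R}^\perp$, we have
\[
\dim\mathcal{S}/\mathcal{R}\leq\dim N+\dim H-2\dim\mathcal{R}\leq2j.
\]
So there are at most $2j$ elements $Z_i\in V_\ell$ with $\mathcal{S}=\mathcal{R}+\sum_i\beta(Z_i,V_\ell)$. The subspace
\[
K=\{Y\in V_\ell\mid\beta(Z_i,Y)\in\mathcal{R}\text{ for all }i\}
\]
has codimension at most $4j^2$ in $V_\ell$. For $Y\in K$ and $W,W'\in V_\ell$, \eqref{eq:flat} gives
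\[
\llangle\beta(Y,W),\beta(Z_i,W')\rrangle=\llangle\beta(Z_i,Y),\beta(W,W')\rrangle=0.
\]
Thus $\beta(K,V_\ell)\subseteq\mathcal{R}$, and so $h_0(K,V_\ell)\subseteq L_0$. For each $A\in\mathcal{Q}$, the form $\langle A,h_0(\cdot,\cdot)\rangle$ on $V$ therefore has rank at most $4j^2+2$. This is $O(1)$ by Proposition~\ref{prop:j}, so Lemma~\ref{lem:rank} forces $\mathcal{Q}=0$ for large $n$.

Hence $L_0=H$, and $\dim N\geq\dim L=\dim H$. The totally isotropic subspace $\mathcal{R}$ is then the graph of an isometry $\iota\colon H\to N$, and $\mathcal{S}\subseteq\mathcal{R}^\perp=\mathcal{R}$. This is the required identity.
\end{proof}

\begin{remark}
The subspace $V_\ell$ is needed when $\eps=1$. Indeed, for every linear form $\lambda$ on $V$, the map $(X,Y)\mapsto h_0(X+\lambda(X)1,\,Y+\lambda(Y)1)$ is a solution.
\end{remark}

To pass from $U(n)$ to $SU(n)$ we use an elementary observation.

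\begin{lemma}\label{lem:line}
For every Riemannian manifold $(M',g)$ of positive dimension, $\mu(\R\times M')=\mu(M')+1$.
\end{lemma}

\begin{proof}
The inequality $\leq$ is clear. Conversely, let $f$ be an isometric immersion of a neighbourhood of $(0,x_0)\in\R\times M'$ into $\R^m$, with $f(0,x_0)=0$. Choose a unit vector $\xi$ orthogonal to $\partial_tf(0,x_0)$. By the implicit function theorem, the equation $\langle\xi,f(t,x)\rangle=t$ has a smooth solution $t=\psi(x)$ near $x_0$. The map $x\mapsto f(\psi(x),x)$ induces the metric $g+d\psi^2$, and its coordinate along $\xi$ is $\psi$. Its projection to $\xi^\perp\cong\R^{m-1}$ therefore induces $g$.
\end{proof}

\begin{cor}[= Theorem~\ref{th:A}]
Let $n\geq n_0$. For each of the five spaces $M$ in the table, $\mu(M)=\dim V+\dim H$. For $SU(n)/SO(n)$, $SU(n)$ and $SU(2n)/Sp(n)$, the value of $\mu$ is one less than for $U(n)/O(n)$, $U(n)$ and $U(2n)/Sp(n)$, respectively.
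\end{cor}

\begin{proof}
A local isometric immersion of $M$ into $\R^m$ gives a solution with $\dim N=m-\dim V$. By Theorem~\ref{th:gauss}, $m\geq\dim V+\dim H$, and the canonical embedding attains this bound. Each of the three spaces with $\eps=1$ is locally the Riemannian product of a line with its semisimple counterpart, so Lemma~\ref{lem:line} gives the remaining values.
\end{proof}

For the rigidity of $SO(n)$ we need one more lemma.

\begin{lemma}\label{lem:cubic}
Let $(\K,\eps)=(\R,-1)$ and $n\geq12$. Let $V'\subseteq V$ have codimension at most one, and let $\alpha\colon V'\to H$ be linear. If $\langle\alpha(Y),h_0(Z,W)\rangle$ is symmetric in $Y,Z,W\in V'$, then $\alpha=0$.
\end{lemma}

\begin{proof}
The space $V'$ is spanned by matrices of rank at most $4$. Let $W\in V'$ be such a matrix, and put $A=\alpha(W)$ and $D=\ker W$. For $Z\in V'\cap V(D)$ we have $h_0(Z,W)=0$. By symmetry, $AZ+ZA$ is then orthogonal to $V'$. So $AZ+ZA=0$ for all $Z$ in a subspace $\mathcal{Z}$ of codimension at most $2$ in $V(D)$. By Lemma~\ref{lem:rank}, the compression of $A$ to $D$ is zero, that is, $AD\subseteq D^\perp$. Hence $AZz=-ZAz=0$ for $Z\in\mathcal{Z}$ and $z\in D$. The vectors $Zz$ span $D$, so we have proved that
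\begin{equation}\label{eq:supp}
\alpha(W)\text{ vanishes on }\ker W\text{ whenever }W\in V'\text{ has rank at most }4.
\end{equation}

Now let $u\in D^\perp$, and choose a non-zero $y\in D$ with $Y=u\wedge y\in V'$. By \eqref{eq:h0}, $h_0(W,Y)$ is a multiple of $y\odot Wu$. The vector $Wu$ is orthogonal to $u$ and $y$, so it lies in $\ker Y$. Applying \eqref{eq:supp} first to $Y$ and then to $W$, we get
\[
0=\langle\alpha(Y),h_0(W,Y)\rangle=\langle A,Y^2\rangle=-|y|^2(u,Au).
\]
Together with \eqref{eq:supp}, this gives $A=0$.
\end{proof}

\begin{cor}[= Theorem~\ref{th:B}]
Let $n\geq n_0$, and let $f$ be a smooth isometric immersion of a connected open set $\Omega\subseteq SO(n)$ into $\R^{n^2}$. Then $f$ differs from the inclusion by a Euclidean motion.
\end{cor}

\begin{proof}
Let $h$ be the second fundamental form of $f$ at a point. By Theorem~\ref{th:gauss}, we may identify its normal space with $H$ so that $h=h_0$ on $V_\ell\times V_\ell$. Let $X\in V$, and put $\alpha(Y)=h(X,Y)-h_0(X,Y)$ for $Y\in V_\ell$. For $Y,Z,W\in V_\ell$ we have
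\[
\langle\alpha(Y),h_0(Z,W)\rangle=\llangle\beta(X,Y),\beta(Z,W)\rrangle,
\]
so $\alpha=0$ by \eqref{eq:flat} and Lemma~\ref{lem:cubic}. It follows that
\[
\langle h(X,X)-h_0(X,X),h_0(Z,W)\rangle=\llangle\beta(X,Z),\beta(X,W)\rrangle=0.
\]
Lemma~\ref{lem:rank} now gives $h(X,X)=h_0(X,X)$. Thus $h=h_0$ on all of $V\times V$.

The values of $h_0$ span $H$. So these pointwise identifications are unique, and they form a smooth isometry between the normal bundles of $f$ and of the inclusion which preserves the second fundamental forms. Let $\Gamma$ be the difference of the two normal connections. Subtracting the two Codazzi equations shows that $\Gamma_Y h_0(Z,W)$ is symmetric in $Y,Z,W$. For each $A\in H$, Lemma~\ref{lem:cubic} applies to $\alpha(Y)=\Gamma_Y^{T}A$, and hence $\Gamma=0$. Two isometric immersions of a connected manifold into $\R^m$ are congruent if their normal bundles are related by an isometry preserving the second fundamental forms and the normal connections (see \cite[Chapter~1]{DT}). This completes the proof.
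\end{proof}

\begin{remark}
The analogue of Theorem~\ref{th:B} fails for $U(n)$. The product of a line with a local immersion of $SU(n)$ into $\R^{2n^2-1}$ contains straight segments, whereas the canonical embedding lies in a sphere. The immersion of $SU(n)$ given by Lemma~\ref{lem:line} is local, and we do not know whether $SU(n)$ has a global isometric embedding in $\R^{2n^2-1}$.
\end{remark}

\subsection*{AI declaration} This note, including its proofs, was written by a language model.

\end{document}
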